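# Optimal isochronicity of excited bands in multichromatic lattices with Dirac points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamakoshi and Watanabe [arXiv:1806.04322] found numerically that two excited bands of a bichromatic optical lattice, joined at a Dirac point, can be so close to a parabola that the oscillation period in a harmonic trap varies by only 4%. We solve the underlying optimization problem over all one-dimensional lattices. At fixed root-mean-square height, the Lamé lattice has the most nearly parabolic excited band and the smallest period spread, at all amplitudes at once, and it is the only optimizer. Its spread falls as the inverse square of that height, reaching 0.37% at a depth of 50 recoil energies and 0.04% at 200. With $M$ harmonics of unrestricted heights, the smallest quartic coefficient is of exact order $M^{-3}$, and this order is attained with an exact Dirac point. No static lattice is exactly isochronous in a harmonic trap. We show that a reshaped trap makes the semiclassical motion exactly isochronous through the Dirac point, even in the original bichromatic lattice.

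## I. Introduction

A wave packet in an optical lattice and a harmonic trap dephases because the band is not a parabola: components of different energy oscillate with different periods. Shaping the band is therefore a natural way to prolong coherent motion.

In the bichromatic lattice $s_1\sin^2x+s_2\sin^22x$, the first two excited bands touch at a Dirac point when $s_2=s_1^2/16$. This crossing was proposed and observed as a simulator of Dirac dynamics [1,2]. Building on the pulse method of Zhai *et al.* [3], Yamakoshi and Watanabe [4] showed how to load atoms near it. Their main finding was that the joined band is nearly parabolic at $s_1=10$. There the period changes by about 4% between the band bottom and the Dirac point, against 18% in the deep-lattice limit. The finding was numerical and concerned a one-parameter family of lattices.

Further harmonics can be added by Fourier synthesis [5]. Cheng, Leong and Lan [6] recently used one extra harmonic, chosen numerically, to equalize the vibrational spacings inside a single well. Exact optimization results are known for other spectral quantities. Band gaps were optimized by Paul and Sutherland [7], who found elliptic potentials under a second-moment constraint, and by Kao and Osting [8]. Frank, Gontier and Lewin [9] showed that Lamé potentials saturate a periodic Lieb–Thirring inequality. Fourth-order dispersion of the lowest band of composite media was optimized numerically in Ref. [10]. We know of no earlier determination of the most parabolic excited band.

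In this paper we find that band, establish the best order of accuracy available with finitely many harmonics, and remove the remaining period spread with the trap. Our main tool is the Marchenko–Ostrovskii conformal map [11]. Its integral representations and the comparison of nested combs are standard, and were developed especially by Kargaev and Korotyaev [12]. Statements about bands are exact. Statements about periods refer to the semiclassical Hamiltonian of Ref. [4]. All results are analytic.

Section II defines the system and collects the facts we need. Section III treats in turn the optimal lattice, its dependence on the lattice strength, finitely many harmonics, and the trap. Section IV concludes. The two Appendices prove the $M^{-3}$ law.

## II. Definitions and basic properties of the bands

In recoil units the lattice Hamiltonian is $H_B=-\partial_x^2+V(x)$, with a smooth real potential of period $\pi$,

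$$V(x)=\bar V-\tfrac12\sum_{j\ge1}s_j\cos(2jx+\theta_j).$$

We call $S=(\sum_js_j^2)^{1/2}$ the *strength*. Thus $S^2/8$ is the variance of $V$. The working point of Ref. [4] has $S=11.8$.

Let gap $n\ge1$ be open, with upper edge $E_b$, and let the next open gap be number $n+Q$, where $Q=\infty$ is allowed. The bands in between join at Dirac points into one branch. We write it as $E_b+\varepsilon(q)$, where $n+q$ is the extended-zone quasimomentum. The function $\varepsilon$ is even and analytic for $|q|<Q$, with $\varepsilon''(0)>0$ and $\varepsilon'>0$ for $q>0$. In Ref. [4], $n=1$, $Q=2$, and the Dirac point is at $q=1$.

Define the effective mass $m$, the *nonparabolicity* $P$ and the quartic coefficient $R$ by

$$m(q)=\frac{2q}{\varepsilon'(q)},\qquad P=\frac{m'}{m}=\frac1q-\frac{\varepsilon''}{\varepsilon'},\qquad \varepsilon=\frac{q^2-Rq^4+\cdots}{m(0)}. \tag{1}$$

A parabola has $P=0$, and in general $P=4Rq+O(q^3)$. The coefficient $R$ is the $R_4$ of Ref. [4].

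Under $H_{cl}=\varepsilon(q)+\nu x^2$, the orbit with quasimomentum amplitude $q$ has period

$$T(q)=\frac2{\sqrt\nu}\int_0^q\frac{dr}{\sqrt{\varepsilon(q)-\varepsilon(r)}}.$$

Substituting $\varepsilon'(r)=2r/m(r)$ gives the *period spread*

$$\Delta(q)=\frac{T(q)}{T(0)}-1=\frac2\pi\int_0^1\left[\int_u^1 2w\,e^{-\int_0^{qw}P}\,dw\right]^{-1/2}du-1. \tag{2}$$

So $\Delta$ increases whenever $P$ increases pointwise, and $\Delta=\frac34Rq^2+O(q^4)$. The 4% of Ref. [4] is $\Delta(1)$.

We use the following standard facts [11–15].

**(F1)** Half the trace of the one-period transfer matrix is $D(E)=\cos\pi K(E)$. Here $K$ maps the upper half-plane conformally onto the *comb*

$$\{\operatorname{Re}K>0,\ \operatorname{Im}K>0\}\setminus\bigcup_{j\ge1}[\,j,\,j+ih_j\,].$$

It extends continuously to real $E$, where we write $K=k+i\gamma$. Bands go to the real axis, and gap $j$ goes to the slit of height $h_j$, which is zero exactly when the gap is closed. The function $k(E)$ is the mean number of zeros per period of a real solution.

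**(F2)** The height sequences of smooth lattices are exactly the nonnegative sequences that decay faster than any power of $j$.

**(F3)** We have $K(E)/\sqrt E\to1$ as $|E|\to\infty$. The inverse map $\mathcal E$ satisfies

$$\mathcal E(K)=K^2+\bar V+\frac{S^2}{32K^2}+O(K^{-4}),\qquad K\to i\infty .$$

**(F4)** Inside a branch and inside a gap, respectively,

$$k''(E)=\frac2\pi\int\frac{\gamma(t)\,dt}{(t-E)^3},\qquad \gamma''(E)=-\frac1\pi\int\frac{dk(t)}{(t-E)^2}.$$

**(F5)** Up to a translation and a constant, the lattices whose only open gap is number $n$ are $n^2L_\beta(nx)$ with $\beta>0$, where

$$L_\beta(x)=2\chi^2\alpha^2\operatorname{sn}^2(\alpha x,\chi)=\sum_{j\ge1}\frac{16j}{\sinh j\beta}\,\sin^2jx. \tag{3}$$

The elliptic modulus $\chi$ has nome $e^{-\beta}$, and $\pi\alpha/2$ is its complete elliptic integral. The spectrum of $L_\beta$ is $[\chi^2\alpha^2,\alpha^2]\cup[(1+\chi^2)\alpha^2,\infty)$.

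By Eq. (3), each strength $S>0$ belongs to exactly one $\beta$. For shallow Lamé lattices the first two coefficients obey $s_2\simeq s_1^2/16$, the bichromatic Dirac condition.

Now take $n=1$ and set $E_b=0$. The function $f=(K-1)/\sqrt E$ is continuous on the closed upper half-plane and tends to 1 at infinity. Cauchy's formula gives

$$f(E)=1+\int\frac{\rho(t)\,dt}{t-E},\qquad 
\rho(t)=\begin{cases}\gamma(t)/(\pi\sqrt t\,),&t>0,\\[2pt] (1-k(t))/(\pi\sqrt{-t}\,),&t<0.\end{cases} \tag{4}$$

The density $\rho$ is nonnegative and vanishes near $t=0$. Since $q=\sqrt\varepsilon\,f(\varepsilon)$,

$$R=\frac{2f_1}{f_0^3},\qquad f_0=f(0)=\sqrt{m(0)},\qquad f_1=\int\frac{\rho(t)}{t^2}\,dt. \tag{5}$$

For $L_\beta$ we have $\gamma=0$ on $t>0$. Write its ground band as $-\eta(k)^2$, so that $\chi\alpha\le\eta\le\alpha$, and let $\langle\cdot\rangle$ be the average over $0<k<1$. With $\varepsilon=p^2$, the integral (4) and then the period integral become

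$$q=p-\frac2\pi\Big\langle\arctan\frac p\eta\Big\rangle,\qquad 
T=\frac\pi{\sqrt\nu}\left[1-\frac2\pi\Big\langle\frac1{\sqrt{p^2+\eta^2}}\Big\rangle\right]. \tag{6}$$

The second formula uses $\int_0^{\pi/2}\eta\,d\phi/(\eta^2+p^2\sin^2\phi)=\pi/(2\sqrt{p^2+\eta^2})$.

Both factors of $m=(q/p)(dq/dp)$ are positive and have positive derivative for $p>0$. Hence the Lamé lattice has $P>0$ for $q>0$, and $R>0$ by Eq. (5). Scaling extends these signs to every $n$.

## III. Results and discussion

### A. The optimal lattice

**Theorem 1.** *Let $V$ be any lattice whose gap $n$ is open, and let $L=n^2L_\beta(nx)$ have the same strength. For the branch above gap $n$ and all $0<q<Q$,*

$$P_V(q)\ge P_L(q)>0,\qquad \Delta_V(q)\ge\Delta_L(q)>0,\qquad R_V\ge R_L>0 .$$

*All three comparisons are strict unless $V$ equals $L$ up to a translation and a constant.*

We first record how the energy changes when slits are lengthened. All lattices in this subsection have $\bar V=0$.

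**Lemma.** *Suppose that no slit of $W$ is shorter than the corresponding slit of $V$. Then $\mathcal E_V=\Phi\circ\mathcal E_W$, where*

$$\Phi(E)=E+\int\frac{d\mu(t)}{t-E},\qquad \mu\ge0,\qquad \mu(\mathbb R)=\frac{S_W^2-S_V^2}{32}. \tag{7}$$

*The measure $\mu$ is supported on those gaps of $W$, edges included, whose slits are strictly longer. It vanishes only if the combs coincide.*

*Proof.* The comb of $W$ lies inside that of $V$, so $\Phi=\mathcal E_V\circ K_W$ maps the upper half-plane into itself. A real point outside the stated gaps is sent by $K_W$ to the boundary of the comb of $V$. There $\Phi$ is real and continuous. The Nevanlinna measure $\mu$ of $\Phi$ therefore has the stated support, which is bounded below.

By (F3), $\Phi(E)=E-(S_W^2-S_V^2)/(32E)+o(1/E)$ as $E\to-\infty$. Monotone convergence in the Nevanlinna formula gives Eq. (7). If $\mu=0$, then $\Phi$ is the identity, so $K_V=K_W$. ∎

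*Proof of Theorem 1.* Let $h_j$ be the heights of $V$, and let $h_L$ be the height of the single slit of $L$. If $h_L\le h_n$, the Lemma applies to the pair $L,V$. Their strengths are equal, so their combs coincide, and (F5) identifies $V$ with $L$.

Suppose then that $h_L>h_n$. By (F2) there is a lattice $W$ with height $h_L$ at slit $n$ and heights $h_j$ at all other slits. We compare both $V$ and $L$ with $W$:

$$\mathcal E_V=\Phi_1\circ\mathcal E_W,\qquad \mathcal E_L=\Phi_2\circ\mathcal E_W .$$

The measure $\mu_1$ lives on gap $n$ of $W$, and $\mu_2$ lives on its other gaps. Because $S_V=S_L$, the two measures have the *same* mass $w>0$.

Fix an interior point $E_s$ of the band of $W$ just below gap $n$. For $0<q<Q$ put $E=\mathcal E_W(n+q)$ and $d=E-E_s$. On the support of $\mu_1$ we have $0<E-t<d$. On the support of $\mu_2$ we have either $E-t>d$ or $E-t<0$. Hence

$$I_1=\int\frac{d\mu_1}{(E-t)^2}>\frac w{d^2}\ge\int_{t<E_s}\frac{d\mu_2}{(E-t)^2}=I_2 .$$

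Differentiating Eq. (7) gives

$$-\frac{\Phi''}{2\Phi'}=\frac{\int(E-t)^{-3}d\mu}{1+\int(E-t)^{-2}d\mu}.$$

For $\mu_1$ this is at least $I_1/[d(1+I_1)]$. For $\mu_2$ it is at most $I_2/[d(1+I_2)]$, because the points $t>E$ lower the numerator and raise the denominator. The chain rule in Eq. (1) now yields

$$P_V-P_L=\varepsilon_W'\left(\frac{\Phi_2''}{\Phi_2'}-\frac{\Phi_1''}{\Phi_1'}\right)\ge\frac{2\varepsilon_W'}{d}\left(\frac{I_1}{1+I_1}-\frac{I_2}{1+I_2}\right)>0. \tag{8}$$

As $q\to0$, the last bracket stays away from zero and $\varepsilon_W'/q$ has a positive limit. Thus $R_V>R_L$. Equation (2) gives $\Delta_V>\Delta_L$. The signs for $L$ were obtained in Sec. II. ∎

The theorem explains the role of the Dirac point in Ref. [4]. An optimal lattice closes *every* gap except the one at the bottom of the branch, and the bichromatic Dirac condition closes half of them. Also, $P_V>0$ in Eq. (2) means that the period strictly increases with amplitude. Exact isochronicity in a harmonic trap is therefore impossible on these branches.

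### B. Dependence on the lattice strength

From here on we take $n=1$, except in Theorem 3. For large $\alpha$ we have $1-\chi^2\simeq16e^{-\pi\alpha}$. Up to exponentially small terms, $\eta=\alpha$, and $L_\beta$ is a chain of wells $-2\alpha^2\operatorname{sech}^2\alpha x$ plus a constant. Taking its variance and expanding Eq. (6),

$$S^2\simeq\frac{128\alpha^3}{3\pi}-\frac{128\alpha^2}{\pi^2},\qquad R\simeq\frac4{3\pi(\alpha-2/\pi)^3}. \tag{9}$$

At fixed $q$, Eq. (6) gives $\Delta\sim q^2/(\pi\alpha^3)$. By Theorem 1, the minima over all lattices of strength $S$ obey the sharp law

$$\min\Delta(q)\sim\frac{128\,q^2}{3\pi^2S^2},\qquad \min R\sim\frac{512}{9\pi^2S^2}\qquad(S\to\infty). \tag{10}$$

**Table I.** The optimal lattice, evaluated from Eqs. (6) and (9) with $\eta=\alpha$. Depths are in recoil energies.

| $\alpha$ | Depth $2\alpha^2$ | $S$ | $R$ | $\Delta(1)$ |
|---|---|---|---|---|
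| 2.54 | 13 | 11.8 | 0.062 | 3.7% |
| 4 | 32 | 25.7 | 0.011 | 0.78% |
| 5 | 50 | 37.1 | 0.0051 | 0.37% |
| 7 | 98 | 63.4 | 0.0016 | 0.12% |
| 10 | 200 | 111 | 0.00052 | 0.038% |

The first row shows that the working point of Ref. [4] is close to the best possible at its own strength. The two families separate as the strength grows. The bichromatic spread returns to 18% [4], while the optimal spread tends to zero. The gap to the ground band, $\chi^2\alpha^2$, widens at the same time.

### C. Finitely many harmonics

An experiment has only finitely many harmonics. The next result gives the best order of accuracy even when their heights are unrestricted.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following properties.*

*(a) Every lattice with $s_j=0$ for $j>M$ and an open first gap has $R\ge cM^{-3}$, whatever its heights and phases.*

*(b) For every sufficiently large $M$, there is an even lattice of this kind, of depth $O(M^2)$, with an exact Dirac point at $q=1$ and*

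$$R\le CM^{-3},\qquad \Delta(q)\le Cq^2M^{-3}\quad(0\le q\le3/2).$$

The proofs are in Appendices A and B. Part (a) shows that the bichromatic family has a positive floor which no tuning removes. Part (b) shows that more harmonics lower that floor at the fastest possible rate.

### D. Exact isochronicity by shaping the trap

We now replace $\nu x^2$ by a smooth even trap $U(x)$ that increases for $x>0$, with $U(0)=0$ and $U''(0)>0$. Let $q_*$ be the first positive zero of $\varepsilon''$, or $Q$ if there is none.

**Theorem 3.** *For every lattice, branch and $T_*>0$, there is such a trap in which all orbits of $\varepsilon(q)+U(x)$ with amplitude below $q_*$ have period exactly $T_*$. It is unique on the region these orbits visit. For Lamé lattices $q_*=\infty$. For the bichromatic lattice with $s_2=s_1^2/16$, $0<s_1\le10$ and $n=1$, we have $q_*>1$, so the isochronous range extends beyond the Dirac point.*

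The construction is Abel's tautochrone inversion. The positivity step is the usual one for Volterra equations with decreasing kernels [16].

*Proof.* Let $X(u)$ be the inverse of $U$ on $x\ge0$. Let $G(E)=dq/d\varepsilon$, which is $E^{-1/2}$ times a smooth positive function. The period at energy $E$ is $4(X'*G)(E)$, where $*$ denotes convolution over $[0,E]$. We must solve $X'*G=T_*/4$.

Convolve with $E^{-1/2}$, which is an injective operation, and differentiate. The function $\Theta=E^{-1/2}*G$ is smooth with $\Theta(0)>0$, and we obtain the equivalent equation

$$\Theta(0)X'+\Theta'*X'=\frac{T_*}{4\sqrt E}. \tag{11}$$

This Volterra equation has a unique solution. It is $E^{-1/2}$ times a smooth function that is positive at 0.

Suppose $X'$ had a first zero $u_0<\varepsilon(q_*)$. On $(0,u_0]$ we have $G'=-\varepsilon''/\varepsilon'^3\le-c'$ for some $c'>0$. Subtract the equations $X'*G=T_*/4$ at $u_0$ and at $u_0-\delta$:

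$$0=\int_0^{u_0-\delta}\!X'(u)\,[G(u_0-u)-G(u_0-\delta-u)]\,du+\int_{u_0-\delta}^{u_0}\!X'(u)\,G(u_0-u)\,du .$$

The first term is at most $-c'\delta X(u_0-\delta)$, and the second is $O(\delta^{3/2})$. This is impossible for small $\delta$. Hence $X'>0$, and inverting the smooth function $X^2$ gives the trap.

It remains to locate $q_*$. The condition $\varepsilon''>0$ is the same as $k''<0$. For a Lamé lattice, $\gamma$ is supported below the branch, so (F4) gives $k''<0$ throughout. For any lattice, (F4) gives $k'''>0$. In the bichromatic case it therefore suffices to prove $k''<0$ at the Dirac point.

Put $a=s_1/8\le5/4$. Up to a constant,

$$V=4a^2\sin^22x-4a\cos2x=4a^2+1-(2a\cos2x+1)^2<8 .$$

The ground state $e^{a\cos2x}$ has energy zero. All odd gaps of this Whittaker–Hill potential are open, and all even gaps are closed [13,17]. The closed gaps lie at the Dirichlet eigenvalues $\lambda_1<\lambda_2<\cdots$ of $[0,\pi/2]$, and $\lambda_1$ is our Dirac point.

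The entire function $1-D=2\sin^2(\pi k/2)$ has order $1/2$, a simple zero at 0, and double zeros at the $\lambda_j$. Hadamard's theorem gives $\sin(\pi k/2)\propto\sqrt E\prod_j(1-E/\lambda_j)$. Differentiating twice at $\lambda_1$,

$$\frac{k''(\lambda_1)}{k'(\lambda_1)}=\frac1{\lambda_1}-2\sum_{j\ge2}\frac1{\lambda_j-\lambda_1}. \tag{12}$$

Since $V<8$, we have $\lambda_j<4j^2+8$. The function $\phi=\sin2x\;e^{(a/3)\cos2x}$ is positive on $(0,\pi/2)$ and satisfies $H_B\phi=(4+\frac{32}9a^2\sin^22x)\phi$. Pairing it with the Dirichlet ground state gives $\lambda_1\ge4$. Therefore

$$\sum_{j\ge2}\frac{\lambda_1}{\lambda_j-\lambda_1}\ge\sum_{j\ge2}\frac1{j^2+1}>\sum_{j\ge2}\frac1{j(j+1)}=\frac12,$$

and the right side of Eq. (12) is negative. ∎

Writing $T_*=\pi\sqrt{m(0)/\nu}$ and solving Eq. (11) to next order gives

$$U(x)=\nu x^2+R\,m(0)\,\nu^2x^4+O(x^6).$$

The trap must always be harder than harmonic. By Theorem 1, the dimensionless coefficient $R$ of the required correction is smallest for the Lamé lattice.

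## IV. Conclusions

We have extended the near-isochronicity observed in Ref. [4] to an exact optimum over all one-dimensional lattices. The harmonics $s_j=16j/\sinh j\beta$ give the most nearly parabolic first excited branch at every strength, and their period spread follows the sharp law (10). With $M$ harmonics the optimal quartic coefficient is of order $M^{-3}$. A reshaped trap reduces the 4% spread of the original lattice to zero.

The period results concern the non-interacting semiclassical model. They omit interband transitions, including the weak wave generated at a band crossing [18]. We have not optimized the constants in Theorem 2 or the loading pulses. The optimal lattices are even, so the parity selection rule of Ref. [4] applies to them, and adapting its pulse sequences is a natural next step.

## Appendix A: Lower bound for $M$ harmonics

Set $E_b=0$. The band-edge solution $\psi_b$ at this energy has exactly one zero per period.

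**Step 1: counting states.** We claim that

$$k(E)\le4M+2+2\pi\sqrt E\qquad(E>0). \tag{A1}$$

On the cell between consecutive zeros of $\psi_b$, we have $\int(\phi'^2+V\phi^2)\ge0$ for every $\phi$ that vanishes at the ends. Since $V$ has at most $2M$ critical points per period, we can cut the cell into at most $2M+1+\pi\sqrt E$ pieces, each of length $\ell<E^{-1/2}$, on which $V$ is monotone. It suffices to show that a real solution $u$ at energy $E$ has at most two zeros in a piece.

Suppose it has consecutive zeros $x_0<x_1<x_2$ there. Let $y_0$ and $y_1$ maximize $|u|$ on the two arches, and normalize $u(y_1)=1$. At both maxima $V\le E$, so $V\le E$ on $[y_0,y_1]$. Thus $u$ is concave on $[x_1,y_1]$, and

$$\int_{y_0}^{y_1}(E-V)\ge\int_{x_1}^{y_1}(E-V)u=u'(x_1)\ge\frac1\ell .$$

Let $\phi$ equal $u/u(y_0)$ on $[x_0,y_0]$, 1 on $[y_0,y_1]$, $u$ on $[y_1,x_2]$, and zero elsewhere. Integration by parts gives

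$$\int(\phi'^2+V\phi^2)=E\int\phi^2-\int_{y_0}^{y_1}(E-V)\le E\ell-\frac1\ell<0,$$

a contradiction. This proves Eq. (A1).

**Step 2: heavy effective masses.** The positive harmonic function $\operatorname{Re}K$ is the Poisson integral of $k$. By Eq. (A1), $\operatorname{Re}K(iy)\le C_0(M+\sqrt y)$ for an absolute constant $C_0$.

Equation (4) gives $|f(iy)-f_0|\le yf_1$. At $y=f_0/(4f_1)$ it follows that

$$\operatorname{Re}K(iy)\ge\sqrt y\,\big(f_0/\sqrt2-f_0/4\big)\ge f_0\sqrt y/3 .$$

If $f_0\ge6C_0$, these two bounds imply $f_0\sqrt y\le6C_0M$. Since $f_0^2y=1/(2R)$, we get $R\ge(72C_0^2M^2)^{-1}$, which is enough. Otherwise $f_0<6C_0$, and by Eq. (5) it remains to bound $f_1$ below by a constant times $M^{-3}$.

**Step 3: high barriers give narrow bands.** Let $B=\max|V|$. Since $k=0$ below $-B$, Eq. (5) gives $f_1\ge2/(3\pi B^{3/2})$. This settles the case $B\le1024M^2$.

Assume $B>1024M^2$. Bernstein's inequality $|V'|\le2MB$ gives an interval $|x-x_*|\le d=1/(4M)$ on which $|V|\ge B/2$. If $V$ were negative there, Sturm comparison would put two zeros of $\psi_b$ in this interval, which is shorter than $\pi$. Hence $V\ge B/2$ on it.

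Let $\psi_k$ be a Bloch function of mean square 1 and energy at most $B/4$. Its current is constant, with $2|\operatorname{Im}\bar\psi_k\psi_k'|=|\mathcal E'(k)|$. On the interval,

$$(|\psi_k|^2)''\ge2|\psi_k'|^2+\tfrac B2|\psi_k|^2\ge\sqrt B\,|\mathcal E'(k)| .$$

Consequently

$$|\psi_k(x_*-d)|^2+|\psi_k(x_*+d)|^2\ge\sqrt B\,d^2\,|\mathcal E'(k)|. \tag{A2}$$

Because $V\ge-B$, the heat kernel obeys

$$\frac1\pi\int_0^\infty e^{-\tau\mathcal E(k)}|\psi_k(x)|^2dk\le\frac{e^{\tau B}}{\sqrt{4\pi\tau}}.$$

At $\tau=1/B$ this gives $\int_0^{k(B/4)}|\psi_k(x)|^2dk\le4\sqrt B$. Integrating Eq. (A2) over $k$, we find that the spectrum below $B/4$ has total length at most $8/d^2=128M^2$.

**Step 4: wide gaps give curvature.** Put $\Lambda=256M^2<B/4$. Gaps fill at least half of $[0,\Lambda]$. For each gap meeting $(0,\Lambda)$, let $g_j$ be the length of the intersection and $b_j$ the width of the band just below it. Then $\sum g_j\ge\Lambda/2$ and $\sum(g_j+b_j)\le\Lambda$.

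Each band has $dk$-mass 1. By (F4), $-\gamma''\ge1/[\pi(g_j+b_j)^2]$ on the intersection. Using $\gamma\ge0$ and then Hölder's inequality,

$$\int_0^\Lambda\gamma\,dt\ge\frac1{12\pi}\sum_j\frac{g_j^3}{(g_j+b_j)^2}\ge\frac1{12\pi}\frac{(\Lambda/2)^3}{\Lambda^2}=\frac\Lambda{96\pi}.$$

Thus $f_1\ge\pi^{-1}\Lambda^{-5/2}\int_0^\Lambda\gamma\,dt\ge\Lambda^{-3/2}/(96\pi^2)$. This proves Theorem 2(a).

## Appendix B: Lattices that attain the bound

We build a well of finite Fourier bandwidth that is transparent at low energy, and then repeat it periodically.

**Step 1: a single well.** Let $v$ be a real even Schwartz function, and consider $-u''+vu=zu$ for $y\ge0$. Put $\mathsf c=\cos(\sqrt z\,y)$ and $\mathsf s=\sin(\sqrt z\,y)/\sqrt z$. Writing $(u,u')=a\,(\mathsf c,\mathsf c')+b\,(\mathsf s,\mathsf s')$ gives

$$a'=-v\,\mathsf s\,u,\qquad b'=v\,\mathsf c\,u. \tag{B1}$$

The even solution $u_+$ starts from $(a,b)=(1,0)$, and the odd solution $u_-$ starts from $(0,1)$. The Taylor coefficients of $(a,b)$ in $z$ converge rapidly as $y\to\infty$. Call the limits of the first two $(a_0^\pm,b_0^\pm)$ and $(a_1^\pm,b_1^\pm)$. They depend smoothly on $v$ in the norm $\sup(1+|y|)^{12}|v|$. Define

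$$\xi_+=-\frac{a_0^+}{b_0^+},\qquad \xi_-=\frac{b_1^-}{a_0^-},\qquad F(v)=(b_0^-,\ \xi_+-\xi_-).$$

For $v_*=-2\operatorname{sech}^2y$ the solutions are

$$u_+=\mathsf c-\mathsf s\tanh y,\qquad u_-=\frac{\mathsf c\tanh y+z\,\mathsf s}{1+z}.$$

Hence $\xi_\pm=1$ and $F(v_*)=0$.

Add a narrow bump of small area $\delta$ at $y_0\gg1$, together with its mirror image. By Eq. (B1), to first order and up to exponentially small terms, $(a,b)$ changes by $\delta\,u\,(-\mathsf s,\mathsf c)$ evaluated at $y_0$. Thus $b_0^-$ changes by $\delta$, and $\xi_\pm$ by $\pm\delta(y_0-1)^2$. Two different values of $y_0$ give independent changes of $F$, so its differential is onto.

Functions with compactly supported Fourier transform are dense in the Schwartz space. Approximate $v_*$ and the two bumps by such functions, and apply the inverse function theorem. We obtain a smooth curve $v_\tau$, $|\tau|\le\tau_0$, in a three-dimensional space of even Schwartz functions, such that:

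- $F(v_\tau)=(0,\tau)$;
- all Fourier transforms are supported in one interval $[-\omega,\omega]$;
- $v_\tau$ is so close to $v_*$ that its odd zero-energy solution is positive for $y>0$ and has a positive limit.

**Step 2: the lattice.** Set $\kappa=2M/\omega$ and

$$V(x)=\kappa^2\sum_{l\in\mathbb Z}v_\tau\big(\kappa(x-l\pi)\big).$$

This lattice is even, has depth $O(M^2)$, and has no harmonics above $M$.

Take complex $E=p^2$ with $|E|\le9$, and put $z=E/\kappa^2$ and $y=\kappa x$. For $0\le x\le\pi/2$ the product $\sqrt z\,y$ is bounded. The first-order Taylor remainders of $\mathsf c$ and $\mathsf s$ are therefore bounded by $|z|^2$ times a polynomial in $y$. The other wells contribute less than any power of $1/\kappa$. Gronwall's inequality in Eq. (B1) gives, at $x=\pi/2$,

$$(a,b)=(a_0,b_0)+z(a_1,b_1)+O(\kappa^{-4}).$$

So $a/b=-\xi_++O(\kappa^{-2})$ for $u_+$, and $b/a=\xi_-z+O(\kappa^{-4})$ for $u_-$. Put $\ell_\pm=\pi/2-\xi_\pm/\kappa$. After normalization, the values and $x$-derivatives at $\pi/2$ are

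$$\begin{aligned}(u_+,u_+')&=\big(p^{-1}\sin p\ell_+,\ \cos p\ell_+\big)+O(\kappa^{-3}),\\ (u_-,u_-')&=\big(\cos p\ell_-,\ -p\sin p\ell_-\big)+O(\kappa^{-3}).\end{aligned} \tag{B2}$$

The errors are analytic in $E$ and uniform in $\tau$.

**Step 3: closing the gap.** The conditions $u_+'=0$ and $u_-=0$ give two periodic eigenvalues, at $p=\pi/(2\ell_\pm)+O(\kappa^{-3})$. These values of $p$ differ by

$$\frac{\pi\tau}{2\kappa\ell_+\ell_-}+O(\kappa^{-3}).$$

By the intermediate value theorem they coincide for some $\tau=O(\kappa^{-2})$. The gap between them is then exactly closed.

For this $\tau$ we have $\ell_+-\ell_-=O(\kappa^{-3})$. With $\ell=\ell_+$, the discriminant of an even potential [13] is

$$D=\frac{u_+u_-'+u_+'u_-}{u_+u_-'-u_+'u_-}=-\cos2\ell p+O(\kappa^{-3}). \tag{B3}$$

By Rouché's theorem, in the disc $|E|\le3.5$ the function $D-1$ has only the double zero just constructed. The function $D+1$ has only one simple zero, at $E_b=O(\kappa^{-3})$, where $u_-'(\pi/2)=0$.

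At $E_b$, the solution $u_-$ is close to the positive zero-energy solution of Step 1, so it has one zero per period. Also $D<-1$ just below $E_b$. Hence $E_b$ is the upper edge of an open first gap, and the closed gap is the second one, at $q=1$.

**Step 4: the dispersion.** By Eq. (4), $f=(K-1)/\sqrt{E-E_b}$ is analytic for $|E|<3.5$. On the circle $|E|=3$, $\sin2\ell p$ stays away from zero. Inverting $\cos\pi(K-1)=-D$ along its upper half gives

$$K-1=\frac{2\ell p}\pi+O(\kappa^{-3}).$$

The branch is fixed by $1<K-1<2$ at $E=3$. By reflection symmetry and the maximum principle, $f=2\ell/\pi+O(\kappa^{-3})$ on the whole disc $|E|\le3$. Cauchy's estimates give $f',f''=O(\kappa^{-3})$ for $|E|\le2.5$, which covers $q\le3/2$.

Finally, $m=f\,(f+2\varepsilon f')$, so $P=O(q\kappa^{-3})$. Equations (1) and (2) give $R=O(M^{-3})$ and $\Delta(q)=O(q^2M^{-3})$. This proves Theorem 2(b).
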